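\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\vir}{vir}

\let\bb=\mathbb
\let\s=\mathcal

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Hermitian symmetric spaces from their bulk-deformed quantum periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
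Classifying Fano manifolds by mirror symmetry requires that a Fano be recoverable from its curve counts. We prove this for Lagrangian Grassmannians, spinor varieties, the exceptional Hermitian symmetric spaces, the exceptional adjoint varieties, and the Grassmannians $\Gr(k,N)$ with $N=2k$ or $N\geq 4k-1$. Each is determined among all Fano manifolds by its cohomology ring, its Chern classes, and the first coefficient of its bulk-deformed quantum period. Consequently, each is the only K\"ahler manifold in its symplectic deformation class.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The Fanosearch program \cite{CCGGK} depends on two expectations. The first is that the quantum period of a Fano manifold is a period of its mirror, and Mandel \cite{Man} derives this from the Frobenius structure conjecture. The second is that curve counts identify the Fano. This is known for threefolds \cite{CCGK}, but by computing the period of each family on an existing list. In higher dimensions there is no list, so one must exclude Fano manifolds about which nothing is known beyond their numerical invariants.

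We do this for most irreducible Hermitian symmetric spaces, including several infinite series of unbounded dimension and coindex, cf. \textbf{Theorem \ref{MainThm}}. It follows that the complex structures of these spaces are determined by their symplectic deformation types, cf. \textbf{Theorem \ref{SympThm}}. This is a symplectic analog of the theorems of Hirzebruch-Kodaira \cite{HK} and Brieskorn \cite{Br} on projective spaces and quadrics. For the spaces covered, it strengthens the deformation rigidity theorem of Hwang-Mok \cite{HM1}.

\subsection{The first coefficient of the quantum period}

We work over $\bb{C}$. Let $Y$ be a Fano manifold with $H^2(Y,\bb{Z})=\bb{Z}H$ and $-K_Y=iH$, where $i\geq 2$. A \textbf{line} is a map $f:\bb{P}^1\to Y$ with $\deg f^*H=1$. We do not assume that $H$ is very ample or even globally generated. Let $\s{M}_{0,s}(Y,1)$ be the space of $s$-pointed genus $0$ stable maps of $H$-degree $1$. After its constant term, the first coefficient of the regularized quantum period \cite[Def. 1.1]{Man} is
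\begin{align}\label{p1}
i!\int_{[\s{M}_{0,1}(Y,1)]^{\vir}}\psi^{i-2}\ev^*[\pt].
\end{align}
We use the version of this number in which further insertions are allowed.

\begin{dfn}\label{ModelDef}
The \textbf{first bulk-deformed period coefficient} of $Y$ is the collection of numbers
\begin{align*}
p_Y(\alpha_1,\ldots,\alpha_s):=\int_{[\s{M}_{0,s+1}(Y,1)]^{\vir}}\ev_0^*[\pt]\prod_{j=1}^s\ev_j^*\alpha_j,\qquad \alpha_j\in H^{2*}(Y,\bb{Q}).
\end{align*}
Given another such Fano manifold $S$, we say $Y$ is a \textbf{numerical model} of $S$ if there is a graded ring isomorphism $\phi:H^*(S,\bb{Z})\to H^*(Y,\bb{Z})$ which takes $c(T_S)$ to $c(T_Y)$ and satisfies $p_Y(\phi\alpha_1,\ldots,\phi\alpha_s)=p_S(\alpha_1,\ldots,\alpha_s)$ for all $\alpha_1,\ldots,\alpha_s$.
\end{dfn}

By Lemma \ref{GRR} below, \eqref{p1} equals $i!\,p_Y(H^2,\ldots,H^2)$, with $i-2$ insertions.

The irreducible Hermitian symmetric spaces of compact type are the projective spaces, the quadrics of dimension at least $3$, and the spaces on the left of the following table. On the right are the adjoint varieties of the exceptional groups. In each case, $Z_S$ is the variety of lines through a point of $S$, embedded by tangent directions.

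\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll|ll}
$S$ & $Z_S$ & $S$ & $Z_S$\\ \hline
$\Gr(k,k+l)$, $2\leq k\leq l$ & $\bb{P}^{k-1}\times\bb{P}^{l-1}$ & $G_2/P_2$ & $v_3(\bb{P}^1)$\\
$\LG(r,2r)$, $r\geq 3$ & $v_2(\bb{P}^{r-1})$ & $F_4/P_1$ & $\LG(3,6)$\\
$\OG(r,2r)$, $r\geq 5$ & $\Gr(2,r)$ & $E_6/P_2$ & $\Gr(3,6)$\\
$E_6/P_1$ & $\OG(5,10)$ & $E_7/P_1$ & $\OG(6,12)$\\
$E_7/P_7$ & $E_6/P_1$ & $E_8/P_8$ & $E_7/P_7$
\end{tabular}
\end{center}

\noindent Here $\OG(r,2r)$ denotes one component of the maximal orthogonal Grassmannian. Apart from the two Veronese embeddings, each $Z_S$ has its minimal embedding.

\begin{thm}\label{MainThm}
Let $S$ be an irreducible Hermitian symmetric space of compact type or an exceptional adjoint variety. Assume that $S$ is not a Grassmannian $\Gr(k,N)$ with $k\geq 3$ and $2k<N<4k-1$. Then every numerical model of $S$ is isomorphic to $S$.
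\end{thm}

\subsection{Symplectic rigidity}

Two compact K\"ahler manifolds are \textbf{symplectically deformation equivalent} if, after identifying them by some diffeomorphism, their K\"ahler forms are joined by a path of symplectic forms.

\begin{thm}\label{SympThm}
For $S$ as in Theorem \ref{MainThm}, every compact K\"ahler manifold which is symplectically deformation equivalent to $S$ is biholomorphic to $S$.
\end{thm}

In particular, all integrable complex structures compatible with the standard symplectic form on $S$ are isomorphic.

\begin{rmk}\label{Limits}
Our results fall short of the ideal statement in two ways. First, we do not know whether they hold for the excluded Grassmannians. Second, we use Chern classes and bulk insertions, and we do not prove that the undeformed quantum period suffices by itself. Some restriction on $S$ is necessary: the homogeneous space $\OG(2,7)$ has a smooth non-homogeneous Fano degeneration \cite{PP}, so both theorems fail for it.
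\end{rmk}

\subsection{Further history and context}

When $S$ has coindex at most $3$, our theorems follow from the classifications of Kobayashi-Ochiai \cite{KO}, Fujita \cite{Fu}, and Mukai \cite{Mu,BKM}. Besides projective spaces and quadrics, this accounts for five of the spaces above. As far as we know, the other cases are new. Hwang-Mok \cite{HM1} and Hwang \cite{Hw1} proved that our spaces $S$ have no nontrivial smooth Fano degenerations. There one has a family of complex manifolds along which to specialize lines. A symplectic deformation supplies no such family, and we use only the characteristic numbers of the space of lines. Gromov-Witten invariants were used by Koll\'ar \cite{Ko3} and Ruan \cite{Ru} to show that uniruledness is a symplectic invariant. Wu \cite{Wu} recently showed that a projective manifold symplectically deformation equivalent to a Fano is rationally connected.

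Our last step is Mok's recognition theorem \cite{Mok}, so our task is to identify the space of lines through a general point, which a priori need not even be connected. The formula for its Chern character is due to Araujo-Castravet \cite{AC}, extending \cite{dJS}. Passing repeatedly from a variety to its space of lines is a method of \cite{AC} and \cite{IR}. Lemma \ref{HighIndex} follows arguments of \cite[\S 2]{Hw2}. Proposition \ref{Gr2} bounds jets of sections using semistability, an idea which also appears in volume estimates such as \cite{LZ}. Proposition \ref{Segre} uses discriminants of globally generated line bundles as in \cite{LPS}, along with a variant of Sato's theorem on varieties covered by large linear spaces \cite{Sa}.

\section{Proofs}\label{Proofs}

Let $Y$ be a Fano manifold with $-K_Y=iH$ for a line bundle $H$ and some $i\geq 3$. For a general point $y\in Y$, let
$$\s{K}_y:=\ev^{-1}(y)\subset\s{M}_{0,1}(Y,1).$$
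Let $\pi:\s{C}\to\s{K}_y$ be the universal curve, $u:\s{C}\to Y$ the universal map, and $\sigma\subset\s{C}$ the marked section. We write $\psi$ both for the cotangent line bundle at the marked point and for its class. For $\alpha\in H^{2j}(Y)$, set
$$\kappa(\alpha):=\pi_*u^*\alpha\in H^{2j-2}(\s{K}_y).$$
Note that $\kappa$ takes integral classes to integral classes.

\begin{lem}\label{GRR}
The space $\s{K}_y$ is smooth and projective of pure dimension $i-2$, though possibly empty or disconnected. We have $\kappa(H^j)=\psi^{j-1}$ for $j\geq 1$, and
\begin{align}
p_Y(\alpha_1,\ldots,\alpha_s)&=\int_{\s{K}_y}\kappa(\alpha_1)\cdots\kappa(\alpha_s),\label{naive}\\
\ch(T_{\s{K}_y})&=\frac{\psi}{1-e^{-\psi}}\,\kappa(\ch(T_Y))-1-e^{\psi}.\label{chK}
\end{align}
\end{lem}

\begin{proof}
A one-pointed stable map of degree $1$ has irreducible domain and no automorphisms. Since $y$ is general, every line $f$ through $y$ is free \cite[II.3.11]{Ko2}, so $H^1(f^*T_Y(-1))=0$. Thus $\s{K}_y$ is smooth of the expected dimension, and its virtual class is its fundamental class. The same holds for the fiber of $\s{M}_{0,s+1}(Y,1)$ over $y$. That fiber maps birationally onto the $s$-fold fiber power of $\s{C}$, and \eqref{naive} follows.

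Let $h:=u^*H$. Comparing degrees on the fibers of $\pi$ and restrictions to $\sigma$ gives $h=\sigma+\pi^*\psi$ and $c_1(T_\pi)=h+\sigma$. Since $h\sigma=0$, we have $h^2=h\,\pi^*\psi$, so $\kappa(H^j)=\psi^{j-1}$. If $\alpha$ has positive degree, then $u^*\alpha$ vanishes on $\sigma$, and the projective bundle formula gives $u^*\alpha=h\,\pi^*\kappa(\alpha)$. In $K$-theory,
$$T_{\s{K}_y}=R\pi_*\big(u^*T_Y(-\sigma)\big)-R\pi_*\big(T_\pi(-\sigma)\big).$$
Apply Grothendieck-Riemann-Roch to the first term. The rank of $T_Y$ contributes nothing because $R\pi_*\s{O}(-\sigma)=0$. Since $h\,e^{-\sigma}\td(T_\pi)=h\,\pi^*\big(\psi/(1-e^{-\psi})\big)$, the rest contributes the first summand of \eqref{chK}. Finally, $T_\pi(-\sigma)=\s{O}(h)$ is an extension of $\s{O}_\sigma$ by $\pi^*\psi$, so the second term has Chern character $1+e^\psi$.
\end{proof}

In particular, suppose that $\ch_j(T_Y)$ is a multiple of $H^j$ for all $j\leq q+1$. Then
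\begin{align}\label{proportional}
\ch_j(T_{\s{K}_y})=\gamma_j\psi^j\quad\mbox{for } j\leq q,
\end{align}
with constants $\gamma_j$ depending only on those multiples. This holds on every component of $\s{K}_y$.

For an irreducible $C\subset\bb{P}(W)$, a \textbf{tangent bivector} is an element $v\wedge w\in\Lambda^2W$, where $v$ is a smooth point of the cone over $C$ and $w$ is tangent to that cone at $v$. We will need the following known results.

\begin{thm}\label{VMRT}
Let $Y$ and $y$ be as above, with $\Pic Y=\bb{Z}H$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite[Thm. 3.4]{Ke}, \cite[Thm. 1]{HM2})} Taking tangent directions defines a finite morphism $\tau:\s{K}_y\to\bb{P}(T_yY)$ with $\tau^*\s{O}(1)=\psi$. It maps each component birationally onto its image.
\item \textup{(\cite{HM1}, \cite[\S 2]{Hw2})} Suppose $\s{K}_y$ is irreducible, and let $\bb{P}(W)$ be the span of $\tau(\s{K}_y)$. If the tangent bivectors of $\tau(\s{K}_y)$ span $\Lambda^2W$, then $W=T_yY$.
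\item \textup{(\cite{Mok})} Suppose $\s{K}_y$ is irreducible and $\tau(\s{K}_y)\subset\bb{P}(T_yY)$ is projectively equivalent to $Z_S\subset\bb{P}^{\dim S-1}$ for some $S$ in the table. Then $Y\cong S$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Known}
Let $Z$ be a Fano manifold of dimension $p$ with $-K_Z=\iota L$, where $L\in\Pic Z$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite{KO})} If $\iota=p+1$ or $\iota=p$, then $Z$ is a projective space or a quadric, respectively.
\item \textup{(\cite{Wi})} If $2\iota>p+2$, then $Z$ has Picard number $1$. If $2\iota=p+2$ and the Picard number exceeds $1$, then $Z\cong\bb{P}^{\iota-1}\times\bb{P}^{\iota-1}$.
\item \textup{(\cite{Fu})} If $\iota=p-1$, then $h^0(L)=L^p+p-1$. If also $p=4$ and $L^4\geq 6$, then $Z\cong\bb{P}^2\times\bb{P}^2$. If instead $p=6$ and $L^6=5$, then $Z\cong\Gr(2,5)$.
\item \textup{(\cite{Mu,BKM})} Let $\iota=p-2\geq 4$ and write $L^p=2g-2$. Then $h^0(L)=g+p-1$. If $Z$ has Picard number $1$ and $g\geq 7$, then $g$ is $7$, $8$, or $9$, and $Z$ is a linear section of $\OG(5,10)$, $\Gr(2,6)$, or $\LG(3,6)$, respectively. These three varieties have dimensions $10$, $8$, and $6$.
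\end{enumerate}
\end{thm}

Although $H$ need not be globally generated, $\psi$ always is, by Theorem \ref{VMRT}(a). So lines on $\s{K}_y$ behave better than lines on $Y$, as the next lemma shows.

\begin{lem}\label{HighIndex}
Let $Z$ be a Fano manifold of dimension $p$ with $-K_Z=\iota L$, where $L$ is globally generated, $\iota\geq 3$, and $2\iota>p+2$. Then $\Pic Z=\bb{Z}L$. For general $z\in Z$, the space $\s{K}_z$ is irreducible, and $\tau$ embeds it as a nondegenerate subvariety of $\bb{P}(T_zZ)$. Moreover, $T_Z$ is slope semistable.
\end{lem}

\begin{proof}
By Mori's theorem \cite[V.1.6]{Ko2}, $Z$ is covered by rational curves of anticanonical degree at most $p+1<2\iota$. These are lines, so $\s{K}_z\neq\emptyset$, and $\Pic Z=\bb{Z}L$ by Theorem \ref{Known}(b).

The finite morphism given by $|L|$ is an embedding on an analytic neighborhood of $z$, and it takes lines isomorphically to lines. Hence a line $f$ through $z$ is determined by its tangent direction. Also, its normal bundle $N_f$ is a subsheaf of a sum of copies of $\s{O}(1)$, so $\ker d\tau=H^0(N_f(-2))=0$. Thus $\tau$ is an embedding, and
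\begin{align}\label{standard}
f^*T_Z\cong\s{O}(2)\oplus\s{O}(1)^{\oplus(\iota-2)}\oplus\s{O}^{\oplus(p-\iota+1)}.
\end{align}
The affine tangent space $P$ of $\tau(\s{K}_z)$ at $f$ is the fiber at $z$ of the ample part of \eqref{standard}, so $\dim P=\iota-1$. Since $2(\iota-2)\geq p-1$, any two components of $\tau(\s{K}_z)$ would meet, so $\s{K}_z$ is irreducible.

Let $\bb{P}(W)$ be the span of $\tau(\s{K}_z)$. We claim that for any subspace $F\subsetneq W$ and general $f$,
\begin{align}\label{ZakBound}
P+F=W\quad\mbox{or}\quad\dim(P\cap F)\leq\tfrac12\dim F.
\end{align}
Indeed, projection from $F$ has general fibers of dimension $e=\dim(P\cap F)$, and $\bb{P}(P+F)$ is tangent to $\tau(\s{K}_z)$ along such a fiber. If $P+F\neq W$, then Zak's theorem on tangencies \cite{Zak} gives $e\leq\dim(P+F)-\dim P=\dim F-e$.

Suppose that a nonzero $\omega\in\Lambda^2W^*$ kills all tangent bivectors, and let $F$ be its kernel. The $1$-form $\omega(v,dv)$ vanishes on the cone over $\tau(\s{K}_z)$, so its exterior derivative does too, and $P$ is isotropic. The image of $P$ in $W/F$ therefore has dimension at most $\frac12\dim(W/F)$. With \eqref{ZakBound} this gives $\iota-1\leq p/2$, a contradiction. So $W=T_zZ$ by Theorem \ref{VMRT}(b).

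Finally, let $0\neq\s{F}\subsetneq T_Z$ be a saturated subsheaf, and measure degrees on lines. For general $z$ and $f$, $f^*\s{F}$ is a subbundle of \eqref{standard}, and by nondegeneracy it does not contain $\s{O}(2)$. Hence $\deg\s{F}\leq\dim(P\cap\s{F}_z)$. In the second case of \eqref{ZakBound}, $\s{F}$ has slope at most $1/2<\iota/p$. In the first case, let $q<p$ be the rank of $T_Z/\s{F}$. Then $\deg\s{F}\leq\iota-1-q$, so $T_Z/\s{F}$ has slope at least $1+1/q>\iota/p$. In neither case does $\s{F}$ destabilize $T_Z$.
\end{proof}

The next three propositions recognize the varieties $Z_S$ from numerical data.

\begin{prop}\label{Gr2}
Let $r\geq 5$, and let $Z$ be a Fano manifold of dimension $2r-4$ with $-K_Z=rL$. If $L$ is globally generated and $h^0(L)=\binom{r}{2}$, then $Z\cong\Gr(2,r)$.
\end{prop}

\begin{proof}
Lemma \ref{HighIndex} applies with $p=2r-4$. Filter the trivial bundle $H^0(L)\otimes\s{O}_Z$ by the kernels of its maps to the jet bundles of $L$. The graded pieces are subsheaves $\s{F}_j\subset\Sym^j\Omega_Z\otimes L$. The rank $f_j$ of $\s{F}_j$ is the dimension of the space of degree $j$ leading terms of sections of $L$ at a general point $z$. In particular, $f_0=1$ and $f_1=p$. Symmetric powers of a semistable bundle are semistable, so
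$$0=\sum_j\deg\s{F}_j\leq\sum_jf_j\Big(1-\frac{jr}{p}\Big),\qquad\mbox{i.e.,}\qquad\sum_jjf_j\leq\frac{p}{r}\binom{r}{2}=(r-1)(r-2).$$
On the other hand,
$$\sum_jjf_j=2\binom{r}{2}-2-p+\sum_{j\geq 3}(j-2)f_j=(r-1)(r-2)+\sum_{j\geq 3}(j-2)f_j.$$
Thus $f_j=0$ for $j\geq 3$, and $f_2=\binom{r}{2}-1-p=\binom{r-2}{2}$.

A section of $L$ which is singular at $z$ vanishes on every line through $z$. So the smooth nondegenerate variety $C:=\tau(\s{K}_z)$, which has dimension $r-2$ and codimension $c=r-3$, lies on $\binom{c+1}{2}$ independent quadrics. We now use Castelnuovo's argument. These quadrics remain independent on a general $\bb{P}^c$, which meets $C$ in $\deg C$ points in linearly general position. Such points impose at least $\min(\deg C,2c+1)$ conditions on the $\binom{c+2}{2}$-dimensional space of quadrics. Hence $\deg C\leq c+1$, so $C$ has minimal degree. As $c\geq 2$ and $\dim C\geq 3$, it is a rational normal scroll \cite{EH}. Being smooth with degree equal to its dimension, it is the Segre variety $\bb{P}^1\times\bb{P}^{r-3}$. Now apply Theorem \ref{VMRT}(c).
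\end{proof}

\begin{prop}\label{Four}
Let $Z_0$ be one of $\Gr(3,6)$, $\OG(6,12)$, $E_6/P_1$, and $E_7/P_7$. Set $q=2$ in the first three cases and $q=3$ in the last, and write $\ch_j(T_{Z_0})=\gamma_j\,c_1(\s{O}(1))^j$ for $j\leq q$. Let $Z$ be a connected projective manifold of the same dimension, with an ample and globally generated $L$ such that $\ch_j(T_Z)=\gamma_jL^j$ for $j\leq q$. Then $(Z,L)\cong(Z_0,\s{O}(1))$.
\end{prop}

\begin{proof}
The pairs $(p,\iota)$ are $(9,6)$, $(15,10)$, $(16,12)$, and $(27,18)$. So by Lemma \ref{HighIndex}, $C:=\tau(\s{K}_z)\subset\bb{P}^{p-1}$ is smooth, irreducible, and nondegenerate, whence $h^0(\s{O}_C(1))\geq p$. Applying \eqref{proportional} to both $Z$ and $Z_0$, we see that $C$ has dimension $4$, $8$, $10$, or $16$, with $-K_C$ equal to $\s{O}(3)$, $\s{O}(6)$, $\s{O}(8)$, or $\s{O}(12)$, respectively.

In the first case, Theorem \ref{Known}(c) gives $\deg C\geq 6$, so $C\cong\bb{P}^2\times\bb{P}^2$. In the second and third cases, Theorem \ref{Known}(b) and (d) give $g\geq 8$ and $g\geq 7$, so $C\cong\Gr(2,6)$ and $C\cong\OG(5,10)$. In the last case, \eqref{proportional} shows that $C$ satisfies the hypotheses of the third case, so $C\cong E_6/P_1$. Each time $h^0(\s{O}_C(1))=p$, so the embedding is the standard one, and Theorem \ref{VMRT}(c) applies.
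\end{proof}

For Grassmannians with $k\neq l$, the components of $\s{K}_y$ are not visibly Fano. We use instead that the Segre variety $\bb{P}^{k-1}\times\bb{P}^{l-1}$ has a small dual variety.

\begin{prop}\label{Segre}
Let $k\geq 2$, and suppose that $l=k$ or $l\geq 3k-1$. Let $\s{K}$ be smooth and projective of pure dimension $m=k+l-2$. Let $\tau:\s{K}\to\bb{P}^{kl-1}$ be finite and birational onto its image on each component, and let $\psi=\tau^*\s{O}(1)$. Suppose that $a\in H^2(\s{K},\bb{Z})$ satisfies
\begin{align}\label{c1K}
c_1(T_{\s{K}})=l\psi-(l-k)a\quad\mbox{in } H^2(\s{K},\bb{Q}).
\end{align}
Suppose also that every polynomial in $\psi$, $a$, and the Chern classes has the same integral over $\s{K}$ as over $\bb{P}^{k-1}\times\bb{P}^{l-1}$, where we take $\psi=\s{O}(1,1)$ and $a=\s{O}(1,0)$. Then $(\s{K},\psi)\cong(\bb{P}^{k-1}\times\bb{P}^{l-1},\s{O}(1,1))$.
\end{prop}

\begin{proof}
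If $l=k$, then every component is Fano, and $\chi(\s{O}_{\s{K}})=1$ forces $\s{K}$ to be connected. Since $\int a^m=0<\int a\psi^{m-1}$, the classes $a$ and $\psi$ are independent, and Theorem \ref{Known}(b) applies. From now on, let $d:=l-k\geq 2k-1$ and $n:=kl$.

\emph{Step 1: each component is covered by linear spaces of dimension $d$.} Let $\check{\bb{P}}$ be the space of hyperplanes in $\bb{P}^{n-1}$, with hyperplane class $\eta$. Let $\s{S}\subset\s{K}\times\check{\bb{P}}$ be the scheme of pairs for which the hyperplane section is singular at the point. It is the zero scheme of a section of the rank $m+1$ bundle $J^1\psi\boxtimes\s{O}(1)$. Since $\tau$ is finite, generic smoothness shows that the locus where $d\tau$ has corank $e$ has codimension at least $e$. Over this locus the fibers of $\s{S}$ have dimension $n-2-m+e$. So $\s{S}$ has the expected pure dimension $n-2$, and
$$\int_{\s{S}}\psi^j\eta^{n-2-j}=\int_{\s{K}}c_{m-j}(J^1\psi)\,\psi^j.$$
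The dual of the Segre variety consists of the $k\times l$ matrices of rank less than $k$, and it has dimension $n-2-d$. So these integrals vanish for $j<d$. Every component of $\s{S}$ contributes nonnegatively to each of them, and a component whose image in $\check{\bb{P}}$ has dimension $n-2-j$ contributes positively to the $j$-th.

Hence, for each component $Z$ of $\s{K}$, the dual of $\tau(Z)$ has dimension at most $n-2-d$. By biduality, a general point of $\tau(Z)$ lies on a linear $\bb{P}^d\subset\tau(Z)$. Its strict transform $\Pi\subset Z$ is finite and birational over $\bb{P}^d$, so $(\Pi,\psi)\cong(\bb{P}^d,\s{O}(1))$.

\emph{Step 2: the class $a$ defines a fibration.} By \eqref{c1K}, $a$ is the class of a line bundle with $da\equiv K_{\s{K}}+l\psi$. If $a$ were not nef, the cone theorem would give a rational curve $\Gamma$ with $a\cdot\Gamma\leq-1$ and $-K_{\s{K}}\cdot\Gamma\leq m+1$. But \eqref{c1K} would give $-K_{\s{K}}\cdot\Gamma\geq l+d>m+1$. So $a$ is nef. By the base point free theorem, each component $Z$ has a morphism $\varphi:Z\to B$ with connected fibers, with $B$ normal and $a=\varphi^*A$ for an ample line bundle $A$. Since $\int_{\s{K}}a^k\psi^{l-2}=0$ and each component contributes nonnegatively, $\dim B\leq k-1$.

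\emph{Step 3: the general fiber is $\bb{P}^{l-1}$.} A general fiber $F$ is a Fano manifold with $-K_F=l\psi$ and $\dim F\leq m$, so Lemma \ref{HighIndex} applies to it. Since $d>\dim B$, the map $\varphi$ contracts the spaces $\Pi$. Thus a general point $z\in F$ lies on some $\Pi\subset F$. Let $C\subset\bb{P}(T_zF)$ be the smooth nondegenerate variety of lines in $F$ through $z$. It contains $\bb{P}(T_z\Pi)=\bb{P}^{d-1}$.

Along this $\bb{P}^{d-1}$, the affine tangent spaces of $C$ define a subbundle $E$ of the trivial bundle with fiber $T_zF/T_z\Pi$. Let $Q$ be the quotient. The trivial bundle has rank at most $m-d=2k-2\leq d-1$, so $c(E)c(Q)=1$ holds as an identity of polynomials in the hyperplane class. Thus $c_1(E)=0$, and the Gauss map of $C$ is constant on $\bb{P}^{d-1}$. The Gauss map of a smooth nonlinear variety is finite \cite{Zak}, so $C$ is linear, and therefore $C=\bb{P}(T_zF)$. As $\dim C=l-2$, we get $\dim F=l-1$ and $\dim B=k-1$. By Theorem \ref{Known}(a), $F\cong\bb{P}^{l-1}$.

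Each component now contributes the positive integer $A^{k-1}$ to $\int_{\s{K}}a^{k-1}\psi^{l-1}=1$. So $\s{K}$ is connected and $A^{k-1}=1$.

\emph{Step 4: the fibration is a product.} Since $-K_{\s{K}}$ is $\varphi$-ample, $R\varphi_*\s{O}_{\s{K}}=\s{O}_B$, and $B$ has rational singularities \cite[\S 7]{Ko1}. Hence $\chi(B,tA)=\chi(\s{K},ta)=\binom{t+k-1}{k-1}$. Serre duality and Kodaira vanishing then give
$$h^0(\omega_B(tA))=\chi(\omega_B(tA))=\binom{t-1}{k-1}\quad\mbox{for } t\geq 1.$$
Taking $t=k$ yields an injection $\s{O}_B(-kA)\to\omega_B$, which is an isomorphism because the Hilbert polynomials agree. Taking $t=k+1$ now yields $h^0(A)=k$. Since $A^{k-1}=1$, we conclude by \cite[Thm. 1.1]{KO} that $(B,A)\cong(\bb{P}^{k-1},\s{O}(1))$.

The preimage of a general line in $B$ is smooth and equidimensional over that line. By \cite[Lem. 2.12]{Fu2}, it is the projectivization of an ample bundle on $\bb{P}^1$ of rank $l$ and degree $\int a^{k-2}\psi^l=l$. This bundle must be $\s{O}(1)^{\oplus l}$. So $\s{K}$ is covered by rational curves on which $(\psi,a)$ has degrees $(1,1)$, and also by those on which it has degrees $(1,0)$. These give two numerically independent covering families, unsplit because they have $\psi$-degree $1$. Their anticanonical degrees are $k$ and $l$, and $(k-1)+(l-1)=m$. By Occhetta's theorem \cite{Oc}, the existence of such families characterizes $\bb{P}^{k-1}\times\bb{P}^{l-1}$. As $\psi$ has degree $1$ on both families, $\psi=\s{O}(1,1)$.
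\end{proof}

It remains to assemble these results.

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $Y$ be a numerical model of $S$, and identify their cohomology rings. They have the same dimension $n$, index, and degree. So Theorem \ref{Known} handles projective spaces, quadrics, $\Gr(2,5)$, and $\Gr(2,6)$. For the remaining $S$, let $\s{K}=\s{K}_y$ for general $y\in Y$.

By Lemma \ref{GRR}, every polynomial in $\psi$, the classes $\kappa(\alpha)$, and the Chern classes has the same integral over $\s{K}$ as over $Z_S$. In particular,
\begin{align}\label{Hilb}
\chi(\s{K},\psi^{\otimes t})=\chi(Z_S,\s{O}(t))\quad\mbox{for all } t.
\end{align}
By Theorem \ref{VMRT}(a), $\psi$ is ample and globally generated. We first show that $(\s{K},\psi)\cong(Z_S,\s{O}(1))$.

Suppose $S=\Gr(k,k+l)$. Then $H^4(S)$ is spanned by $H^2$ and the second Chern class $c_2$ of the tautological subbundle. Let $a:=\kappa(c_2)$. By \eqref{chK}, $c_1(T_{\s{K}})$ is a linear combination of $\psi$ and $a$ with the same coefficients as on $Z_S$. There $a=\s{O}(1,0)$, so \eqref{c1K} holds, and Proposition \ref{Segre} applies.

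In every other case $b_4(S)=1$. By \eqref{proportional}, $c_1(T_{\s{K}})$ is then the same positive multiple of $\psi$ as on $Z_S$. So every component of $\s{K}$ is Fano and contributes $1$ to $\chi(\s{O}_{\s{K}})=1$. Thus $\s{K}$ is connected. Its degree and $h^0(\psi)$ are those of $Z_S$, by \eqref{Hilb} and Kodaira vanishing. We go through the cases.
\begin{itemize}
\item For $G_2/P_2$, $\s{K}$ is a rational curve with $\deg\psi=3$.
\item For $\LG(r,2r)$, the class $H^2$ is divisible by $2$ in integral cohomology. So $\psi=\kappa(H^2)=2\lambda$ for a line bundle $\lambda$, and $-K_{\s{K}}=r\lambda$. Since $\dim\s{K}=r-1$, Theorem \ref{Known}(a) applies.
\item For $\OG(r,2r)$, Proposition \ref{Gr2} applies.
\item For $E_6/P_1$ and $F_4/P_1$, the dimension, index, and degree of $\s{K}$ are $(10,8,12)$ and $(6,4,16)$. The Picard number is $1$ by Theorem \ref{Known}(b), since $\bb{P}^3\times\bb{P}^3$ has degree $20$. So Theorem \ref{Known}(d) applies.
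\item For $E_7/P_7$, $E_7/P_1$, and $E_8/P_8$ we have $b_6(S)=1$, and in the last case also $b_8(S)=1$. For $E_6/P_2$, $T_S$ is an extension of $\s{O}(H)$ by the contact distribution $D\cong D^*(H)$. Thus $\ch(D)e^{-H/2}$ has no odd part, and $\ch_3(T_S)$ is again a multiple of $H^3$. In all four cases, \eqref{proportional} shows that Proposition \ref{Four} applies.
\end{itemize}

It remains to determine $\tau$, for which we argue as in \cite{HM1,Hw1}. Let $V:=H^0(Z_S,\s{O}(1))^*$, and let $\bb{P}(W)$ be the span of $\tau(\s{K})$. Then $\tau$ is the embedding $Z_S\subset\bb{P}(V)$ followed by a linear projection $V\twoheadrightarrow W$. In the Hermitian symmetric cases, $\dim V=n$, and the tangent bivectors of $Z_S$ span $\Lambda^2V$. Indeed, $\Lambda^2V$ is an irreducible representation unless $Z_S$ is a Segre variety, and then each of its two irreducible summands contains the bivector of a line in $Z_S$. In the adjoint cases, $\dim V=n-1$, and the tangent bivectors span the kernel of the invariant symplectic form $\Lambda^2V\to\bb{C}$, as this kernel is irreducible.

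Suppose $V\to W$ is not injective. A $2$-form on $W$ which kills the tangent bivectors of $\tau(\s{K})$ pulls back to a degenerate $2$-form on $V$ which kills those of $Z_S$. By the previous paragraph it is zero. So Theorem \ref{VMRT}(b) gives $n=\dim W<\dim V\leq n$, a contradiction. Hence $\tau(\s{K})\subset\bb{P}(T_yY)$ is projectively equivalent to $Z_S\subset\bb{P}^{n-1}$, and $Y\cong S$ by Theorem \ref{VMRT}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{SympThm}]
Let $Y$ be such a K\"ahler manifold. Since $b_2=1$, the class $c_1$ is a nonzero multiple of the symplectic class all along the deformation. This multiple is positive for $S$, hence also for $Y$, so $Y$ is Fano. Chern classes and Gromov-Witten invariants are preserved by symplectic deformation, and the symplectic and algebraic invariants agree \cite{LT}. So $Y$ is a numerical model of $S$, and Theorem \ref{MainThm} applies.
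\end{proof}

\end{document}
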